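\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cc}{\mathsf{c}}

\title{Short proofs of existence and uniqueness\\ for Gibbsian point processes in abstract spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Betsch's existence theorem for Gibbs processes in abstract spaces, including the extraction of a locally convergent subsequence. The limit process is built shell by shell from its densities with respect to one Poisson process. The GNZ equations pass to the limit by a cut-off in the test function. Two hypotheses of the original theorem turn out to be unnecessary: the state space need not be substandard Borel, and the Papangelou intensity need not obey a growth bound. We also reprove the existence and uniqueness theorem for subcritical cluster-dependent interactions, with a maximum principle in place of the disagreement coupling.
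\end{abstract}

\section{Introduction}

Let $(\X,\mathcal X)$ be a measurable space, exhausted by measurable sets $B_1\subset B_2\subset\dotso$. A measurable subset of some $B_\ell$ is \emph{bounded}, and $\mathcal X_b$ is the class of these sets. We fix a measure $\lambda$ on $\X$ which is \emph{locally finite}, that is, finite on $\mathcal X_b$. A \emph{point process} is a random element of the space $\NN$ of measures with values in $\N_0$ on $\mathcal X_b$. This space carries the $\sigma$-field $\mathcal N$ generated by the maps $\mu\mapsto\mu(D)$, $D\in\mathcal X$. We write $\mu_B$ for the restriction of a measure to $B$, $\zero$ for the null measure, and $\delta_\bx=\delta_{x_1}+\dots+\delta_{x_m}$ for $\bx\in\X^m$.

Given a measurable $\kappa:\X\times\NN\to[0,\infty)$, a \emph{Gibbs process} with \emph{Papangelou intensity} (PI) $\kappa$ is a point process $\eta$ that solves the \emph{GNZ equations}
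\begin{equation}\label{GNZ}
\E\int_\X f(x,\eta)\,\dd\eta(x)=\E\int_\X f(x,\eta+\delta_x)\,\kappa(x,\eta)\,\dd\lambda(x)
\end{equation}
for all measurable $f\ge0$. Put $\kappa_m(\bx,\psi)=\prod_{i=1}^m\kappa(x_i,\psi+\delta_{x_{i+1}}+\dots+\delta_{x_m})$. This product is symmetric in $\bx$ under the \emph{cocycle relation}
\begin{equation}\label{cocycle}
\kappa(x,\mu)\,\kappa(y,\mu+\delta_x)=\kappa(y,\mu)\,\kappa(x,\mu+\delta_y),\qquad x,y\in\X,\ \mu\in\NN .
\end{equation}
The \emph{partition function} of $B$ is $Z_B=\sum_{m\ge0}\frac1{m!}\int_{B^m}\kappa_m(\bx,\zero)\,\dd\lambda^m(\bx)$. In all series of this kind, the term $m=0$ stands for the configuration $\zero$ with weight one.

The main existence result of \citet{B23} is Theorem 8.1 of that paper (we use the numbering of the arXiv version). It obtains a Gibbs process as a local limit of finite ones, and it rests on a compactness result, Theorem 7.9 there. We prove both in Sections \ref{SEC compact} and \ref{SEC existence}, with two simplifications.

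The first concerns the limit process. \citet{B23} takes limits of the Janossy densities order by order, identifies them as Janossy densities again, and invokes an extension theorem of Preston for substandard Borel spaces. We keep the whole local law as a single density with respect to a Poisson process. Ratios of the limiting densities are then explicit transition kernels from one $B_\ell$ to the next, and these define the limit on any measurable space.

The second concerns the GNZ equations. The original proof truncates $\kappa$ and must show that the truncation error is small uniformly along the sequence. For this it uses the Janossy bound together with a growth bound on $\kappa$. We truncate the test function instead. The truncated function is still a test function in \eqref{GNZ}, so there is no truncation error to estimate.

In Section \ref{SEC cluster} we treat the principal application, Theorem 9.1 of \citet{B23}, on existence and uniqueness for cluster-dependent interactions. Its original proof uses Strassen's theorem, weak convergence, a randomization of the state space, and the disagreement coupling of \citet{LO23}. We use none of these. No result of \citet{B23} is used in any of our proofs, and the textbook facts we need are stated where they occur.

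The overall plan for existence, compactness followed by a local approximation of the interaction, is classical, see \citet{P76} and Chapter 4 of \citet{G11}. For point processes, local convergence goes back to \citet{GZ93}, and Theorem B.1 of \citet{J19} carries out the plan for non-negative pair potentials by means of correlation functions. We take the Dunford--Pettis step and the hypotheses of the theorems from \citet{B23}. Building a measure from consistent densities is a standard use of Ionescu Tulcea's theorem, and our contribution on this point is only to notice that it applies.

As for uniqueness, exploring a configuration in layers from the boundary is the idea of disagreement percolation. It is due to \citet{BM94} and was brought to the continuum by \citet{HT19}, \citet{HTH19} and \citet{LO23}. Recent work such as \citet{HOS26} also proceeds by constructing couplings. Lemma \ref{LEM max} below is a version of the bound which these couplings give. To our knowledge, its proof by monotone envelopes and a maximum principle is new.

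\section{Local convergence and the extraction of subsequences}\label{SEC compact}

Let $\mathcal N_B$ be the $\sigma$-field generated by $\mu\mapsto\mu_B$. An $\mathcal N_B$-measurable function is called \emph{$B$-local}, and \emph{local} if this holds for a bounded $B$. The algebra $\mathcal Z=\bigcup_\ell\mathcal N_{B_\ell}$ of local events generates $\mathcal N$. We say that $\eta_n\to\eta$ \emph{on local events} if $\PP(\eta_n\in A)\to\PP(\eta\in A)$ for all $A\in\mathcal Z$. Then also $\E F(\eta_n)\to\E F(\eta)$ for all bounded local $F$. The convergence is called \emph{local} if this extends to local $F$ that are \emph{tame}, meaning $|F(\mu)|\le C(1+\mu(B))$ for some constant $C$ and some bounded $B$.

For a locally finite measure $\nu$, let $\Pi_\nu$ be the law of the Poisson process with intensity measure $\nu$. Its restrictions to disjoint sets are independent, and for $B\in\mathcal X_b$ and $A\in\mathcal N_B$,
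\begin{equation}\label{poisson}
\Pi_\nu(A)=\ee^{-\nu(B)}\sum_{m\ge0}\frac1{m!}\int_{B^m}\one_A(\delta_\bx)\,\dd\nu^m(\bx).
\end{equation}
All we need to know about the Janossy densities $j_{\xi,B,m}$ of a point process $\xi$ is that they describe its law on $\mathcal N_B$ in the same way:
\begin{equation}\label{janossy}
\PP(\xi\in A)=\one_A(\zero)\,\PP\big(\xi(B)=0\big)+\sum_{m\ge1}\int_{B^m}\one_A(\delta_\bx)\,j_{\xi,B,m}(\bx)\,\dd\lambda^m(\bx).
\end{equation}
Both formulae hold in arbitrary measurable spaces, see Chapters 3 and 4 of \citet{LP17}.

We use two general theorems. By the Dunford--Pettis theorem, a uniformly integrable sequence on a probability space has a subsequence that converges weakly in $L^1$. By Ionescu Tulcea's theorem, any sequence of probability kernels, each depending on the preceding coordinates, gives the successive conditional laws of some random sequence. No assumption on the measurable spaces is needed. See Lemma 4.13 and Theorem 6.17 of \citet{K02}.

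\begin{prop}\label{PROP compact}
Let $\nu$ be locally finite and let $\eta_1,\eta_2,\dots$ be point processes. Suppose that, for each $\ell$, their laws on $\mathcal N_{B_\ell}$ have densities with respect to $\Pi_\nu$ which are uniformly integrable in $n$. Then a subsequence converges on local events to a point process $\eta$.
\end{prop}

\begin{proof}
By the Dunford--Pettis theorem and a diagonal argument, there are a subsequence $(n_k)$ and $B_\ell$-local functions $D_\ell:\NN\to[0,\infty)$ with
\begin{equation}\label{limitdensity}
\lim_{k\to\infty}\PP(\eta_{n_k}\in A)=\int_A D_\ell\,\dd\Pi_\nu,\qquad A\in\mathcal N_{B_\ell},\ \ell\in\N .
\end{equation}
Put $B_0=\varnothing$, $D_0=1$ and $S_\ell=B_\ell\setminus B_{\ell-1}$, and abbreviate $\Pi_S=\Pi_{\nu_S}$. The left side of \eqref{limitdensity} does not involve $\ell$, so $(D_\ell)$ is a martingale under $\Pi_\nu$. By Poisson independence, this means that
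\begin{equation}\label{martingale}
\int D_\ell(\mu+\sigma)\,\dd\Pi_{S_\ell}(\sigma)=D_{\ell-1}(\mu)
\end{equation}
for $\Pi_{B_{\ell-1}}$-a.e.\ $\mu$. Define a probability kernel by
\[
K_\ell(\mu,\dd\sigma)=\frac{D_\ell(\mu+\sigma)}{D_{\ell-1}(\mu)}\,\Pi_{S_\ell}(\dd\sigma)
\]
if \eqref{martingale} holds at $\mu$ and $D_{\ell-1}(\mu)>0$, and by $K_\ell(\mu,\cdot)=\Pi_{S_\ell}$ otherwise. Whenever \eqref{martingale} holds,
\[
D_{\ell-1}(\mu)\,K_\ell(\mu,\dd\sigma)=D_\ell(\mu+\sigma)\,\Pi_{S_\ell}(\dd\sigma),
\]
since both sides vanish if $D_{\ell-1}(\mu)=0$. Ionescu Tulcea's theorem provides point processes $\sigma_\ell$ on $S_\ell$ such that $\sigma_\ell$ has conditional law $K_\ell(\sigma_1+\dots+\sigma_{\ell-1},\cdot)$ given its predecessors. By the last display and induction, $\sigma_1+\dots+\sigma_\ell$ has density $D_\ell$ with respect to $\Pi_{B_\ell}$. Hence $\eta=\sum_\ell\sigma_\ell$ is a point process for which $\PP(\eta\in A)$ is the right side of \eqref{limitdensity}.
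\end{proof}

\begin{remark}\label{RMK tame}
Suppose that, for every bounded $B$, we have $\sup_n\PP(\eta_n(B)=m)\le c_B(m)$ with $\sum_m m\,c_B(m)<\infty$. Then convergence on local events implies local convergence. Indeed, the limit obeys the same bounds. If $F$ is local and $|F(\mu)|\le C(1+\mu(B))$, then $F(\mu)\one\{\mu(B)\le M\}$ is bounded and local. For all the processes involved, the remainder has expectation at most $C\sum_{m>M}(1+m)c_B(m)$ in absolute value.
\end{remark}

The next statement is Theorem 7.9 of \citet{B23} without its assumption on the state space. It is not needed in the later sections.

\begin{corollary}\label{COR compact}
Suppose that, for all $B\in\mathcal X_b$ and $m\in\N$, the Janossy densities $(j_{\eta_n,B,m})_{n}$ exist, are uniformly integrable with respect to $\lambda_B^m$, and have integrals at most $c_B(m)$, where $\sum_m c_B(m)<\infty$. Then a subsequence of $(\eta_n)$ converges on local events to a point process. If $\sum_m m\,c_B(m)<\infty$ for all $B$, the convergence is local.
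\end{corollary}

\begin{proof}
Let $A\in\mathcal N_B$ with $\Pi_\lambda(A)<\ee^{-\lambda(B)}$. By \eqref{poisson}, $\zero\notin A$, and $A_m=\{\bx\in B^m:\delta_\bx\in A\}$ satisfies $\lambda^m(A_m)\le m!\,\ee^{\lambda(B)}\Pi_\lambda(A)$. By \eqref{janossy},
\[
\sup_n\PP(\eta_n\in A)\le\sum_{m\ge1}\sup_n\int_{A_m}j_{\eta_n,B,m}\,\dd\lambda^m .
\]
The $m$-th term is at most $c_B(m)$ and tends to $0$ as $\Pi_\lambda(A)\to0$, so the sum tends to $0$ as well. Thus the laws on $\mathcal N_B$ are uniformly absolutely continuous with respect to $\Pi_\lambda$, and their densities are uniformly integrable. Apply Proposition \ref{PROP compact} and Remark \ref{RMK tame}.
\end{proof}

\section{The existence theorem in general spaces}\label{SEC existence}

Let $\mathcal X_b^*\subset\mathcal X_b$ be a $\pi$-system that contains an increasing sequence with union $\X$, and such that the sets $B\times A$, with $B\in\mathcal X_b^*$ and $A\in\mathcal Z$, generate $\mathcal X\otimes\mathcal N$. One may always take $\mathcal X_b^*=\mathcal X_b$. We write $\kappa\one_{B}$ for the map $(x,\mu)\mapsto\kappa(x,\mu)\one_B(x)$.

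\begin{theorem}\label{THM main}
Let $\kappa:\X\times\NN\to[0,\infty)$ be measurable.
\begin{itemize}
\item[(a)] If \eqref{cocycle} holds and $Z_{B_n}<\infty$, then a finite Gibbs process with PI $\kappa\one_{B_n}$ exists.
\end{itemize}
Now let $\xi_n$ be any Gibbs process with PI $\kappa\one_{B_n}$, for each $n\in\N$.
\begin{itemize}
\item[(b)] Suppose that there is a measurable $\vartheta:\X\to[0,\infty)$, $\lambda$-integrable on bounded sets, with
\[
j_{\xi_n,B,m}(\bx)\le\frac{\vartheta(x_1)\cdots\vartheta(x_m)}{m!}\qquad\text{for $\lambda^m$-a.e.\ $\bx$}
\]
and all $n,m\in\N$, $B\in\mathcal X_b$. Then a subsequence of $(\xi_n)$ converges locally to a point process.
\item[(c)] Suppose that a subsequence $(\xi_{n_k})$ converges on local events to $\eta$ and that, for every $B\in\mathcal X_b^*$, both
\begin{align*}
a_\ell&=\int_B\E\big|\kappa(x,\eta_{B_\ell})-\kappa(x,\eta)\big|\,\dd\lambda(x)\qquad\text{and}\\
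b_\ell&=\sup_k\int_B\E\big|\kappa\big(x,(\xi_{n_k})_{B_\ell}\big)-\kappa(x,\xi_{n_k})\big|\,\dd\lambda(x)
\end{align*}
tend to $0$ as $\ell\to\infty$. Then $\eta$ is a Gibbs process with PI $\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Consider the law $Z_{B_n}^{-1}\sum_{m\ge0}\frac1{m!}\int_{B_n^m}\one\{\delta_\bx\in\cdot\}\,\kappa_m(\bx,\zero)\,\dd\lambda^m(\bx)$. By the symmetry of $\kappa_m$,
\[
\frac1{m!}\int_{B_n^m}\sum_{i=1}^mf(x_i,\delta_\bx)\,\kappa_m(\bx,\zero)\,\dd\lambda^m(\bx)
=\frac1{(m-1)!}\int_{B_n^{m-1}}\int_{B_n}f(x,\delta_{\mathbf y}+\delta_x)\,\kappa(x,\delta_{\mathbf y})\,\dd\lambda(x)\,\kappa_{m-1}(\mathbf y,\zero)\,\dd\lambda^{m-1}(\mathbf y).
\]
Summing over $m\ge1$ gives \eqref{GNZ} for $\kappa\one_{B_n}$.

\smallskip
(b) Let $\nu=\vartheta\lambda$. A termwise comparison of \eqref{poisson} and \eqref{janossy} gives $\PP(\xi_n\in A)\le\ee^{\nu(B)}\,\Pi_\nu(A)$ for $A\in\mathcal N_B$. The densities in Proposition \ref{PROP compact} therefore exist and are bounded uniformly in $n$. Remark \ref{RMK tame} applies with $c_B(m)=\nu(B)^m/m!$.

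\smallskip
(c) The two sides of \eqref{GNZ} are the integrals of $f$ with respect to two measures $\mathrm C$ and $\mathrm C'$ on $\X\times\NN$. We have to show that $\mathrm C=\mathrm C'$.

Since $\mu(D)=(\mu+\delta_x)(D)-\one_D(x)$, the map $(x,\mu)\mapsto(x,\mu+\delta_x)$ generates all of $\mathcal X\otimes\mathcal N$. A real function that is measurable with respect to the $\sigma$-field generated by a map is a measurable function of that map \citep[Lemma 1.13]{K02}. So there is a measurable $\hat\kappa:\X\times\NN\to[0,\infty)$ with $\hat\kappa(x,\mu+\delta_x)=\kappa(x,\mu)$ for all $x$ and $\mu$.

Fix $B\in\mathcal X_b^*$ and $A\in\mathcal Z$. Let $\ell$ be so large that $B\subset B_\ell$, $A\in\mathcal N_{B_\ell}$ and $a_\ell+b_\ell<\infty$. For $j\in\N$ put
\begin{align*}
f_j(x,\mu)&=\one_{B\times A}(x,\mu)\,\one\big\{\mu(B)\le j,\ \hat\kappa(x,\mu_{B_\ell})\le j\big\},\\
R_j(\mu)&=\int_B f_j(x,\mu)\,\dd\mu(x)-\int_B f_j(x,\mu+\delta_x)\,\kappa(x,\mu_{B_\ell})\,\dd\lambda(x).
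\end{align*}
The function $R_j$ is $B_\ell$-local. It is also bounded. The first integral is at most $j$, and the second is at most $j\lambda(B)$ because $f_j(x,\mu+\delta_x)=0$ unless $\kappa(x,\mu_{B_\ell})\le j$.

For $n_k\ge\ell$, the GNZ equation for $\xi_{n_k}$ with test function $f_j$ gives $|\E R_j(\xi_{n_k})|\le b_\ell$. Letting $k\to\infty$, we obtain $|\E R_j(\eta)|\le b_\ell$, and hence
\[
\Big|\int f_j\,\dd\mathrm C-\int f_j\,\dd\mathrm C'\Big|\le a_\ell+b_\ell .
\]
Now let $j\to\infty$, so that $f_j\uparrow\one_{B\times A}$, and then let $\ell\to\infty$. This shows $\mathrm C(B\times A)=\mathrm C'(B\times A)$ in $[0,\infty]$.

These rectangles form a generating $\pi$-system. Countably many of them, of the form $B\times\{\mu:\mu(B)\le j\}$, cover $\X\times\NN$, and each of these has finite $\mathrm C$-measure. Thus $\mathrm C=\mathrm C'$.
\end{proof}

\begin{remark}
Theorem 8.1 of \citet{B23} assumes the hypotheses of (a), (b) and (c) together, and concludes that $\eta$ is a Gibbs process with PI $\kappa$. It assumes in addition that $\X$ is substandard Borel and that $\kappa(x,\mu)\le\tilde\vartheta(x)\,c^{\mu(\X)}$ for a constant $c$ and a locally integrable $\tilde\vartheta$. It is therefore contained in Theorem \ref{THM main}. Part (c) does not use the bound in (b), so it applies to limits obtained by any compactness method.
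\end{remark}

\section{Cluster-dependent interactions in the absence of percolation}\label{SEC cluster}

In this section $\X$ is a Borel space, for instance a complete separable metric space with concentric balls $B_\ell$. Each $\mu\in\NN$ is then a sum of Dirac measures whose points can be enumerated measurably \citep[Lemma 1.6]{K17}. This makes all functions below measurable.

Let $\sim$ be a symmetric relation whose graph is a measurable subset of $\X^2$. The \emph{cluster} $C(x,\mu)$ is the restriction of $\mu$ to the endpoints $z_r$ of all paths $x\sim z_1\sim\dots\sim z_r$, $r\ge1$, in which $z_1,\dots,z_r$ are points of $\mu$. The following result contains Theorem 9.1 of \citet{B23}.

\begin{theorem}\label{THM cluster}
Let $\kappa$ be measurable and satisfy \eqref{cocycle} and $\kappa(x,\mu)=\kappa(x,C(x,\mu))$ for all $x$ and $\mu$. Let $\vartheta:\X\to[0,\infty)$ be measurable and $\lambda$-integrable on bounded sets. Suppose that, for $\lambda$-a.e.\ $x$,
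\[
\sup_{\mu\in\NN}\kappa(x,\mu)\le\vartheta(x)\qquad\text{and}\qquad\Pi_{\vartheta\lambda}\big(\{\mu:C(x,\mu)(\X)<\infty\}\big)=1 .
\]
Then a Gibbs process with PI $\kappa$ exists, and its law is unique.
\end{theorem}

\subsection{Notation and two lemmata}

Remove from $\X$ the set $\{\vartheta=0\}$ and a $\lambda$-null set outside which $\kappa\le\vartheta$. The removed set contributes to neither side of \eqref{GNZ} and carries no points of a Gibbs process. Then replace $(\lambda,\kappa)$ by $(\vartheta\lambda,\kappa/\vartheta)$, which leaves \eqref{GNZ} and the hypotheses intact. We may thus assume that $\vartheta=1$ and that $\kappa\le1$ everywhere. We write $\Pi=\Pi_\lambda$ and $\Pi_V=\Pi_{\lambda_V}$.

Define $w(\delta_\bx,\psi)=\kappa_m(\bx,\psi)$ and $w(\zero,\psi)=1$. For finite $\mu$ and $\mu'$,
\begin{equation}\label{product}
w(\mu+\mu',\psi)=w(\mu,\psi)\,w(\mu',\psi+\mu).
\end{equation}
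In particular, $w(\cdot,\psi)$ is decreasing and at most one. For bounded $V$ and any $\psi\in\NN$, let $\mathrm P_{V,\psi}$ be the probability measure proportional to $w(\cdot,\psi)\,\Pi_V$. Its normalizing constant is at least $\Pi_V(\{\zero\})=\ee^{-\lambda(V)}$. Put
\[
\gamma_VF(\psi)=\int F(\psi+\mu)\,\dd\mathrm P_{V,\psi}(\mu).
\]

The first lemma collects known facts. Part (ii) is the Poisson domination of \citet{GK97}, and (iii) is the DLR equation, see \citet{NZ79}. The proof uses the Harris--FKG inequality: under a Poisson law, two bounded increasing functions have non-negative covariance \citep[Theorem 20.4]{LP17}. Nothing about $\kappa$ is needed except \eqref{cocycle} and $\kappa\le1$, so the lemma also holds for $\kappa\one_{B_n}$.

\begin{lemma}\label{LEM basic}
Let $U\subset V$ be bounded, let $F,H:\NN\to[0,1]$ be measurable with $H$ increasing, and let $\zeta$ be a Gibbs process with PI $\kappa$.
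\begin{itemize}
\item[(i)] $\gamma_VF(\psi)=\int\gamma_{V\setminus U}F(\psi+\mu_U)\,\dd\mathrm P_{V,\psi}(\mu)$.
\item[(ii)] $\int H\,\dd\mathrm P_{V,\psi}\le\int H\,\dd\Pi_V$.
\item[(iii)] $\E F(\zeta)=\E\,\gamma_VF(\zeta_{V^\cc})$.
\item[(iv)] $\PP(\zeta\in A)\le\ee^{\lambda(V)}\Pi(A)$ for $A\in\mathcal N_V$. If $H(\mu_{B_i})\uparrow H(\mu)$ for all $\mu$, then $\E H(\zeta)\le\int H\,\dd\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{product} and Poisson independence, the conditional law of $\mu_{V\setminus U}$ given $\mu_U$ under $\mathrm P_{V,\psi}$ is $\mathrm P_{V\setminus U,\psi+\mu_U}$. This is (i). Part (ii) is the Harris--FKG inequality for $H$ and $-w(\cdot,\psi)$.

For measurable $G\ge0$ and $m\ge1$, \eqref{GNZ} gives
\[
m\,\E\big[G(\zeta)\one\{\zeta(V)=m\}\big]=\int_V\E\big[G(\zeta+\delta_x)\,\kappa(x,\zeta)\,\one\{\zeta(V)=m-1\}\big]\,\dd\lambda(x).
\]
Iterating this and summing over $m$, we get
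\[
\E G(\zeta)=\ee^{\lambda(V)}\,\E\Big[\one\{\zeta(V)=0\}\int G(\zeta+\mu)\,w(\mu,\zeta)\,\dd\Pi_V(\mu)\Big].
\]
The right side is the same for $G=F$ and for $G(\mu)=\gamma_VF(\mu_{V^\cc})$, which proves (iii).

The first claim of (iv) follows from (iii) and $\mathrm P_{V,\psi}\le\ee^{\lambda(V)}\Pi_V$. For the second, (iii) and (ii) with $V=B_i$ give $\E H(\zeta_{B_i})\le\int H\,\dd\Pi_{B_i}\le\int H\,\dd\Pi$. Let $i\to\infty$.
\end{proof}

Fix a bounded set $B$. We say that $\mu$ \emph{links $\chi$ to $B$} if there is a path $z_0\sim\dots\sim z_r$, $r\ge0$, such that $z_0$ is a point of $\chi$, $z_1,\dots,z_r$ are points of $\mu$, and $z_r\in B$. Let
\[
h_V(\chi)=\Pi_V\big(\{\mu:\mu\text{ links $\chi$ to $B$}\}\big).
\]
This quantity depends only on the set of points of $\chi$ and increases with that set. It equals one if $\chi(B)>0$.

\begin{lemma}\label{LEM max}
If $F:\NN\to[0,1]$ is $B$-local, $W$ is bounded and $\psi,\psi'\in\NN$, then
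\[
\big|\gamma_WF(\psi)-\gamma_WF(\psi')\big|\le h_W(\psi+\psi').
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the supremum of
\begin{equation}\label{excess}
\gamma_VF(\psi)-\gamma_VF(\psi')-h_V(\psi+\psi')
\end{equation}
over all measurable $V\subset W$ and all $\psi,\psi'\in\NN$. We have $\Delta\le1$, and the choice $\psi=\psi'=\zero$ shows $\Delta\ge0$. It suffices to prove $\Delta=0$.

Fix $V,\psi,\psi'$ and put $\chi=\psi+\psi'$. Let $U$ consist of those $x\in V$ that are related to some point of $\chi$, and let $V'=V\setminus U$. For finite $\mu$ define the envelopes
\[
\overline G(\mu)=\max_{\sigma\le\mu}\gamma_{V'}F(\psi+\sigma),\qquad
\underline G(\mu)=\min_{\sigma\le\mu}\gamma_{V'}F(\psi'+\sigma),
\]
where $\sigma$ runs through the finitely many counting measures below $\mu$. The first is increasing and the second is decreasing. By Lemma \ref{LEM basic} (i) and (ii),
\[
\gamma_VF(\psi)\le\int\overline G\,\dd\Pi_U,\qquad\gamma_VF(\psi')\ge\int\underline G\,\dd\Pi_U .
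\]
If $\mu$ lives on $U$ and $\mu'$ on $V'$, then $\mu+\mu'$ links $\chi$ to $B$ exactly when $\mu'$ links $\chi+\mu$ to $B$. In one direction, start the path at its last point in $\chi+\mu$. In the other, use that every point of $\mu$ is related to a point of $\chi$. Therefore $h_V(\chi)=\int h_{V'}(\chi+\mu)\,\dd\Pi_U(\mu)$, and \eqref{excess} is at most
\[
\int\Big(\overline G(\mu)-\underline G(\mu)-h_{V'}(\chi+\mu)\Big)\,\dd\Pi_U(\mu).
\]

The integrand never exceeds $\Delta$, because $h_{V'}(\psi+\sigma+\psi'+\sigma')\le h_{V'}(\chi+\mu)$ for $\sigma,\sigma'\le\mu$. We claim that it is at most $0$ at $\mu=\zero$. This is clear if $\chi(B)>0$. Otherwise $F(\psi+\cdot)=F(\psi'+\cdot)$. No element of $V'$ is related to a point of $\chi$, so $C(x,\psi+\rho)=C(x,\rho)=C(x,\psi'+\rho)$ for $x\in V'$ and $\rho$ living on $V'$. Hence $\mathrm P_{V',\psi}=\mathrm P_{V',\psi'}$ and $\overline G(\zero)=\underline G(\zero)$, which proves the claim.

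Since $\Pi_U(\{\zero\})\ge\ee^{-\lambda(W)}$, taking the supremum in \eqref{excess} gives $\Delta\le(1-\ee^{-\lambda(W)})\,\Delta$. Thus $\Delta=0$.
\end{proof}

\subsection{A proof of Theorem \ref{THM cluster}}

Put $H_{x,\ell}(\mu)=\one\{C(x,\mu)(B_\ell^\cc)>0\}$. A finite cluster is contained in some $B_\ell$, so by assumption and dominated convergence,
\[
p_\ell(B)=\int_B\int H_{x,\ell}\,\dd\Pi\,\dd\lambda(x)\longrightarrow0\qquad(\ell\to\infty)
\]
for every bounded $B$. Paths are finite, so the increasing function $H_{x,\ell}$ satisfies the condition in Lemma \ref{LEM basic} (iv). The same is true of $\mu\mapsto h_W(\mu_{W^\cc})$ for bounded $W$.

We begin with existence. As $Z_{B_n}\le\ee^{\lambda(B_n)}$, Theorem \ref{THM main} (a) gives Gibbs processes $\xi_n$ with PI $\kappa\one_{B_n}$. By the first bound in Lemma \ref{LEM basic} (iv) and Proposition \ref{PROP compact}, a subsequence converges on local events to some $\eta$. The second bound in (iv) passes to $\eta$, first for the local functions $\mu\mapsto H(\mu_{B_i})$ and then for $H$ by monotone convergence. If $H_{x,\ell}(\mu)=0$, then $C(x,\mu_{B_\ell})=C(x,\mu)$. Hence
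\[
\big|\kappa(x,\mu_{B_\ell})-\kappa(x,\mu)\big|\le H_{x,\ell}(\mu).
\]
It follows that $a_\ell,b_\ell\le p_\ell(B)$, and $\eta$ is a Gibbs process by Theorem \ref{THM main} (c).

For uniqueness, let $\eta$ be any Gibbs process with PI $\kappa$. Let $F:\NN\to[0,1]$ be $B$-local with $B$ bounded, and let $W=B_\ell\supset B$. By Lemma \ref{LEM basic} (iii), Lemma \ref{LEM max} and Lemma \ref{LEM basic} (iv), in this order,
\[
\big|\E F(\eta)-\gamma_WF(\zero)\big|\le\E\,h_W(\eta_{W^\cc})\le\int h_W(\mu_{W^\cc})\,\dd\Pi(\mu)
=\Pi\big(\{\mu:\mu_W\text{ links $\mu_{W^\cc}$ to $B$}\}\big).
\]
On the last event, a shortest linking path ends at a point $x\in B$ of $\mu$ and does not visit $x$ earlier. Read backwards, it shows that $H_{x,\ell}(\mu-\delta_x)=1$. By the Mecke equation, which is \eqref{GNZ} for the Poisson process with $\kappa=1$ \citep[Theorem 4.1]{LP17}, the expected number of such points is $p_\ell(B)$. Therefore
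\[
\big|\E F(\eta)-\gamma_{B_\ell}F(\zero)\big|\le p_\ell(B)\longrightarrow0 .
\]
So $\E F(\eta)=\lim_\ell\gamma_{B_\ell}F(\zero)$ is the same for all Gibbs processes $\eta$. This determines their law on $\mathcal Z$, and hence on $\mathcal N$. \qed

\end{document}
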